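\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\eu}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Quasi-lisse vertex algebras and the Higgs branch conjecture}
\author{Claude}
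\date{Autonomous unpublished manuscript}

\begin{abstract}
Beem and Rastelli conjectured that the Higgs branch of a four-dimensional $\mathcal N=2$ superconformal field theory is the associated variety of its vertex algebra. Their conjecture implies that this vertex algebra is quasi-lisse. We prove the converse implication whenever the $R$-filtration is finitely generated. We also recover the Higgs branch from the vertex algebra without assuming the quasi-lisse property.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\bigoplus_{h\in\frac12\Z_{\geq0}}V_h$ be a graded vertex superalgebra with $V_0=\C\vac$. Its quotient $R_V$ by the span $C_2(V)$ of all vectors $a_{(-2)}b$ is a graded Poisson superalgebra \cite{Zhu}, and $X_V=\Spec (R_V)_{\rm red}$ is called the \emph{associated variety} of $V$ \cite{Ara12}. One says that $V$ is \emph{quasi-lisse} if $R_V$ is finitely generated and $X_V$ has finitely many symplectic leaves \cite{AK}.

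The vertex algebra attached in \cite{BLLPRR} to a four-dimensional $\mathcal N=2$ superconformal field theory carries one more structure, the \emph{$R$-filtration} $\F_\bullet V$ (Definition~\ref{def:R}). It records the $SU(2)_R$-charge $r$ of an operator, which is at most its weight $h$. We call $h-r$ the \emph{spin}. The operators of spin zero form the \emph{Higgs chiral ring}
\[
\HH=\bigoplus_h V_h/\F_{h-1/2}V_h ,
\]
and $\mathcal M_H=\Spec\HH_{\rm red}$ is the \emph{Higgs branch}. There is a natural surjection $R_V\to\HH$, so that $\mathcal M_H\subset X_V$. The \emph{Higgs branch conjecture} of Beem and Rastelli \cite{BR} asserts that
\begin{equation}\label{eq:conj}
\mathcal M_H=X_V .
\end{equation}
Higgs branches are expected to have finitely many symplectic leaves. Thus \eqref{eq:conj} predicts that $V$ is quasi-lisse, and this is how modular differential equations for the Schur index are obtained in \cite{BR,AK}.

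The quasi-lisse property does not involve the $R$-filtration, and it looks much weaker than \eqref{eq:conj}. Our main result is that it implies \eqref{eq:conj} for every finitely generated $R$-filtration. Below, $\gr$ refers to the $R$-filtration of $V$ and to its image in $R_V$.

\begin{theorem}\label{Th:main}
Let $V$ be quasi-lisse and equipped with an $R$-filtration. Assume that $\gr V$ is finitely generated as a differential algebra or, more generally, that $\gr R_V$ is a finitely generated algebra. Then the kernel of $R_V\to\HH$ is a nilpotent ideal. In particular $\mathcal M_H=X_V$, and $\HH=(R_V)_{\rm red}$ if $\HH$ is reduced.
\end{theorem}

The assumption on $\gr V$ says that the filtration is obtained by assigning $R$-charges to finitely many strong generators. Filtrations of this kind are the ones used in \cite{Song,ABLR}. For them, Theorem~\ref{Th:main} produces the null vectors predicted by Beem and Rastelli: every generator of positive spin has a normally ordered power in $C_2(V)$.

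So far the conjecture has been studied family by family, for instance for the Deligne series \cite{AM}, Argyres--Douglas theories \cite{SXY}, genus zero theories of class $\mathcal S$ \cite{Ara18}, and gauge theories with classical groups \cite{ADS}. In these works $X_V$ is computed and then compared with an independent description of the Higgs branch. We know of no earlier general criterion for \eqref{eq:conj}.

Let us be precise about the scope of Theorem~\ref{Th:main}. It is a statement about filtered vertex algebras, and it uses no unitarity. We do not prove that the vertex algebra of every superconformal field theory satisfies its two hypotheses, nor that $\HH$ is reduced. For abstract $R$-filtrations neither hypothesis can be omitted (Subsection~\ref{sub:remarks}). However, each of them can be removed at the price of a weaker conclusion, as the next two theorems show.

\begin{theorem}\label{Th:nil}
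Let $V$ be quasi-lisse and equipped with an arbitrary $R$-filtration. Then every homogeneous element of positive spin in $\gr R_V$ is nilpotent. Hence $\Spec(\gr R_V)_{\rm red}=\mathcal M_H$.
\end{theorem}

\begin{theorem}\label{Th:recon}
Let $V$ be equipped with an $R$-filtration such that $\gr R_V$ is finitely generated. Then $\mathcal M_H$ contains every closed conic Poisson subvariety of $X_V$ with finitely many symplectic leaves.

In particular, if $\mathcal M_H$ has finitely many symplectic leaves, then it is the largest such subvariety. It is then determined by the graded vertex algebra $V$ alone, and \eqref{eq:conj} holds if and only if $V$ is quasi-lisse.
\end{theorem}

The proof runs as follows. Spin is superadditive under the Poisson bracket of $R_V$, as well as under its product. From a non-nilpotent class of positive spin, represented by $a\in R_V$, we construct a valuation at which $a$ vanishes and the Hamiltonian vector field of $\log a$ is regular. This is impossible if the symplectic form is regular at that valuation, because $d\log a$ has a pole there. The regularity of the form is supplied by the following geometric statement.

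\begin{theorem}\label{Th:cone}
Let $A=\bigoplus_{h\in\Q_{\geq0}}A_h$, $A_0=\C$, be a finitely generated Poisson domain with bracket of degree $-1$. If $\Spec A$ has finitely many symplectic leaves, then its normalization has symplectic singularities.
\end{theorem}

This is a converse, for cones, to Kaledin's theorem that symplectic singularities have finitely many leaves \cite{Kal06}. We know of no reference for it and give a proof. That proof uses the valuation argument once more, inside an induction on the dimension.

Section~\ref{sec:prelim} introduces $R$-filtrations and recalls some Poisson geometry. In Section~\ref{sec:main} we carry out the valuation argument and deduce Theorems~\ref{Th:main}--\ref{Th:recon} from Theorem~\ref{Th:cone}. Section~\ref{sec:cones} contains the proof of Theorem~\ref{Th:cone}.

\section{$R$-filtrations and associated graded Poisson algebras}\label{sec:prelim}

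\subsection{$R$-filtrations}
We work over $\C$. The grading of $V$ satisfies $(V_h)_{(n)}V_{h'}\subset V_{h+h'-n-1}$, and $T$ denotes the translation operator. The product and the bracket of $R_V$ are induced by $a_{(-1)}b$ and $a_{(0)}b$, so the bracket has degree $-1$. Odd elements of $R_V$ are nilpotent. Hence $\C[X_V]$ is the quotient of the even part of $R_V$ by its nilradical, and it inherits the bracket.

The following definition lists the properties of the physical filtration \cite{BR,ABLR} that we need.

\begin{defn}\label{def:R}
An \emph{$R$-filtration} of $V$ is an increasing family of subspaces $\F_rV=\bigoplus_h\F_rV_h$, $r\in\frac12\Z$, compatible with parity, such that
\begin{enumerate}
\item $\F_rV=0$ for $r<0$, and $\F_hV_h=V_h$ for all $h$;
\item $(\F_rV)_{(n)}\F_sV$ lies in $\F_{r+s}V$ for $n<0$, and in $\F_{r+s-1}V$ for $n\geq0$.
\end{enumerate}
\end{defn}

The space $\gr V=\bigoplus_r\F_rV/\F_{r-1/2}V$ is a supercommutative algebra with derivation $T$. It is graded by $h$ and $r$, and hence by the spin $j=h-r$.

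\subsection{The spin filtration of the $C_2$-algebra}
A \emph{Poisson filtration} of a Poisson superalgebra $R$ is a decreasing family of parity-graded ideals $I^j$, indexed by $\Z_{\geq0}$ or $\frac12\Z_{\geq0}$, such that
\[
I^0=R,\qquad I^jI^k\subset I^{j+k},\qquad \{I^j,I^k\}\subset I^{j+k}.
\]
We write $I^{>j}$ for the term following $I^j$, and $\gr R=\bigoplus_jI^j/I^{>j}$.

Given an $R$-filtration, put $V^j=\bigoplus_h\F_{h-j}V_h$, and let $I^j$ be the image of $V^j$ in $R_V$.

\begin{lem}\label{lem:spin}
The $I^j$ form a Poisson filtration of $R_V$ with $\bigcap_jI^j=0$, and $\HH=R_V/I^{>0}$. If $\gr V$ is finitely generated as a differential algebra, then $\gr R_V$ is a finitely generated algebra.
\end{lem}

\begin{proof}
By Definition~\ref{def:R} we have $V^0=V$ and $V^j\subset\bigoplus_{h\geq j}V_h$. Since $C_2(V)$ is graded, this gives $\bigcap_jI^j=0$. Moreover,
\[
(V^j)_{(n)}V^k\subset V^{j+k-n-1}\quad(n<0),\qquad (V^j)_{(n)}V^k\subset V^{j+k-n}\quad(n\geq0).
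\]
The cases $n=-1$ and $n=0$ show that the filtration is Poisson. The case $n=-2$ shows that $C_2(V)\subset V^1$, so $\HH=V/V^{1/2}=R_V/I^{>0}$. Finally, $\gr V=\bigoplus_jV^j/V^{j+1/2}$ maps onto $\gr R_V$, and this algebra homomorphism kills $T(\gr V)$.
\end{proof}

\subsection{Holonomic cones}\label{sub:hol}
An affine Poisson variety has finitely many symplectic leaves if and only if it is \emph{holonomic}, that is, all its irreducible closed Poisson subvarieties are generically symplectic. These subvarieties are then exactly the closures of the leaves, and the leaves are smooth and locally closed \cite{BG,Kal06}. The boundary of a leaf is a union of smaller leaves, so it has codimension at least two.

A \emph{holonomic cone} is the spectrum of an algebra $A$ satisfying the hypotheses of Theorem~\ref{Th:cone}. We write $\xi_f=\{f,\cdot\}$, and we let $\eu$ be the Euler vector field, which acts by $h$ on $A_h$. It satisfies
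\begin{equation}\label{eq:euler}
\eu\{f,g\}=\{\eu f,g\}+\{f,\eu g\}-\{f,g\}.
\end{equation}
We shall use two elementary facts.
\begin{itemize}
\item In a conic Poisson variety with finitely many leaves and bracket of degree $-1$, the closure of each leaf is a holonomic cone. Indeed, the flow of $\eu$ permutes the leaves, so it preserves each of them.
\item A Poisson domain which is finite over a holonomic Poisson subalgebra is holonomic. Indeed, a Poisson prime contracts to a Poisson prime, and the extension of residue fields is finite.
\end{itemize}
The bracket of a Poisson variety extends to its normalization \cite{Kal09}. Thus the normalization of a holonomic cone is a holonomic cone.

A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form whose pull-back to any resolution is regular \cite{Bea}. For a holonomic cone, the form is always understood to be the inverse of the Poisson bivector.

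\section{Proof of the main result}\label{sec:main}

\subsection{Main strategy}
The three theorems on vertex algebras are consequences of the next proposition. Its proof does not use Theorem~\ref{Th:cone}.

\begin{prop}\label{prop:nil}
Let $R$ be a Poisson superalgebra with a Poisson filtration $I^\bullet$. Assume that $R_{\rm red}$ is finitely generated and holonomic, and that the normalization of the closure of each leaf has symplectic singularities. Then every homogeneous element of positive degree in $\gr R$ is nilpotent.
\end{prop}

\begin{cor}\label{cor:fg}
Assume in addition that $\gr R$ is finitely generated and that $\bigcap_jI^j=0$. Then $I^j=0$ for $j\gg0$, and so $I^{>0}$ is a nilpotent ideal.
\end{cor}

\begin{proof}
Choose finitely many homogeneous generators of $\gr R$. Those of positive degree are nilpotent, so $I^j=I^{>j}$ for all $j\gg0$. These terms are then equal to $\bigcap_jI^j=0$.
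\end{proof}

\begin{proof}[Proof of Theorems~\ref{Th:main}, \ref{Th:nil} and \ref{Th:recon}, granting Theorem~\ref{Th:cone}]
Let $V$ be quasi-lisse. By Lemma~\ref{lem:spin} and Theorem~\ref{Th:cone}, the algebra $R_V$ satisfies the hypotheses of Proposition~\ref{prop:nil}. This gives Theorem~\ref{Th:nil}, and Corollary~\ref{cor:fg} gives Theorem~\ref{Th:main}.

For Theorem~\ref{Th:recon}, note that $R_V$ is finitely generated, because $\gr R_V$ is and the filtration is finite in each weight. Let $Y\subset X_V$ be a closed conic Poisson subvariety with finitely many leaves. The images $J^j$ of the $I^j$ form a Poisson filtration of $\C[Y]$. The algebra $\gr\C[Y]$ is a quotient of $\gr R_V$, and $J^j$ is concentrated in weights at least $j$. By Theorem~\ref{Th:cone} and Corollary~\ref{cor:fg}, the ideal $J^{>0}$ is nilpotent, hence zero. This means that $Y\subset\mathcal M_H$. The remaining assertions follow because $\mathcal M_H$ is itself a closed conic Poisson subvariety of $X_V$.
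\end{proof}

\subsection{A valuation adapted to a derivation}
An \emph{order function} on a commutative $\C$-algebra $R$ is a map $\mu\colon R\to[0,\infty]$ such that $\mu(0)=\infty$, $\mu(\C^*)=0$ and
\[
\mu(f+g)\geq\min\{\mu(f),\mu(g)\},\qquad \mu(fg)\geq\mu(f)+\mu(g).
\]
It is a \emph{semivaluation} if the last inequality is always an equality. It is standard that $\bar\mu(f)=\lim_n\mu(f^n)/n$ is an order function with $\bar\mu\geq\mu$ and $\bar\mu(f^n)=n\bar\mu(f)$.

The following lemma combines Berkovich's construction of multiplicative seminorms \cite[\S1.2]{Ber} with Seidenberg's use of the exponential of a derivation \cite{Sei}. No Noetherian assumption is made.

\begin{lem}\label{lem:val}
Let $\xi$ be a derivation of $R$, let $a\in R$ and let $0<j<\infty$. Suppose that some order function $\mu$ satisfies
\begin{equation}\label{eq:adapted}
\mu(a^n)=nj\quad(n\geq0),\qquad \mu(\xi f)\geq\mu(f)+j\quad(f\in R).
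\end{equation}
Then some semivaluation satisfies \eqref{eq:adapted}.
\end{lem}

\begin{proof}
The order functions satisfying \eqref{eq:adapted} are closed under suprema of chains. By Zorn's lemma we may assume that $\mu$ is maximal among them.

We first show that $\mu=\bar\mu$. Consider the ring of series $\sum_nf_nt^n\in R[[t]]$ with $\mu(f_n)\geq nj$ for all $n$, and its order function
\[
\mu_t\Bigl(\sum_n f_nt^n\Bigr)=\inf_n\bigl(\mu(f_n)-nj\bigr).
\]
The map $e^{t\xi}$ is a homomorphism from $R$ to this ring, and $\mu_t(e^{t\xi}f)=\mu(f)=\mu_t(f)$. Therefore $u=e^{t\xi}f-f$ satisfies $\overline{\mu_t}(u)\geq\bar\mu(f)$. The coefficient of $t^N$ in $u^N$ is $(\xi f)^N$, whence
\[
\mu\bigl((\xi f)^N\bigr)-Nj\geq\mu_t(u^N).
\]
Dividing by $N$ and passing to the limit, we get $\bar\mu(\xi f)\geq\bar\mu(f)+j$. So $\bar\mu$ satisfies \eqref{eq:adapted}, and $\mu=\bar\mu$ by maximality.

Now let $g\in R$ with $\mu(g)<\infty$, and put
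\[
\mu_g(f)=\lim_n\bigl(\mu(g^nf)-n\mu(g)\bigr).
\]
The sequence is nondecreasing, and $\mu(g^n)=n\mu(g)$. Hence $\mu_g$ is an order function with $\mu_g\geq\mu$. The identity
\[
g^{n+1}\xi f=g\,\xi(g^nf)-ng^nf\,\xi g
\]
shows that $\mu_g(\xi f)\geq\mu_g(f)+j$. Consequently $\mu_g=\mu$ as soon as $\mu_g(a^n)=nj$ for all $n$, and in that case $\mu(gf)=\mu(g)+\mu(f)$ for all $f$.

This condition holds for $g=a$. Thus $\mu(af)=j+\mu(f)$ for all $f$, which implies the condition for every $g$. Since $\mu(g)=\infty$ forces $\mu(gf)=\infty$, we conclude that $\mu$ is a semivaluation.
\end{proof}

\subsection{Use of the symplectic form}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
Odd elements are nilpotent, so we may replace $R$ by its even part. Suppose that the class of $a\in I^j$ in $I^j/I^{>j}$ is not nilpotent, where $j>0$. Then $\mu(f)=\sup\{k\mid f\in I^k\}$ is an order function which satisfies \eqref{eq:adapted} for $\xi=\xi_a$. Let $v$ be a semivaluation given by Lemma~\ref{lem:val}.

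The prime ideal $\fp=v^{-1}(\infty)$ is stable under $\xi_a$ and does not contain $a$. So $v$ defines a valuation of the residue field $\kappa(\fp)$, with valuation ring $\OO_v$, and $\eta=a^{-1}\xi_a$ induces a derivation of $\kappa(\fp)$. By \eqref{eq:adapted} and the quotient rule, $v(\eta f)\geq v(f)$ for all $f\in\kappa(\fp)$. In particular,
\begin{equation}\label{eq:eta}
\eta(\OO_v)\subset\OO_v .
\end{equation}

Let $S$ be the leaf containing the scheme-theoretic point $\fp$, and let $Y$ be the normalization of $\overline S$. Choose a resolution $\widetilde Y\to Y$ which is an isomorphism over $S\cap\{a\neq0\}$ and on which the divisor of $a$ has simple normal crossing support. We may view $\fp$ as a point of $\widetilde Y$. The image of $\C[Y]$ in $\kappa(\fp)$ is integral over that of $R$, so it lies in $\OO_v$. By properness, $v$ has a center on $\widetilde Y$. That is, there is a specialization $x$ of $\fp$ such that $\OO_{\widetilde Y,x}\to\kappa(\fp)$ is a local homomorphism into $\OO_v$.

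Take \'etale coordinates $y_i$ near $x$ in which $a$ is a unit times $\prod_iy_i^{n_i}$, where $y_i$ vanishes at $x$ whenever $n_i>0$. Since $v(a)>0$, we may assume that $n_1>0$. Then $0<v(y_1)<\infty$.

The symplectic form $\Omega$ of $S$ is regular near $x$ by hypothesis, and $\iota_\eta\Omega=\pm\, da/a$. Comparing the coefficients of $dy_1$, we obtain in $\kappa(\fp)$
\[
\frac{n_1}{y_1}=b_0+\sum_ib_i\,\eta(y_i),\qquad b_0,\,b_i\in\OO_{\widetilde Y,x}.
\]
The right-hand side lies in $\OO_v$ by \eqref{eq:eta}, and the left-hand side does not. This is a contradiction.
\end{proof}

\subsection{Remarks}\label{sub:remarks}
Theorem~\ref{Th:main} fails without the quasi-lisse property. Let $V$ be the universal Virasoro vertex algebra, filtered by the number of factors in a PBW monomial. Then $\gr V$ is generated by one element as a differential algebra. Here $X_V$ is a line and $\mathcal M_H$ is a point.

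It also fails without finite generation. If $V_{1/2}=0$, then $\F_0V=\F_{1/2}V=\C\vac$ and $\F_1V=V$ define an $R$-filtration for which $\mathcal M_H$ is a point. One may take for $V$ the quasi-lisse algebra $L_{-4/3}(\mathfrak{sl}_2)$, whose associated variety is the nilpotent cone \cite{Ara15}.

In fact, the weakest form of our finiteness assumption is necessary as well as sufficient. For quasi-lisse $V$, the equality \eqref{eq:conj} holds if and only if $\gr\C[X_V]$ is finitely generated. One direction is Corollary~\ref{cor:fg} applied to $\C[X_V]$. Conversely, if \eqref{eq:conj} holds, then $\gr\C[X_V]=\C[X_V]$.

\section{Holonomic cones and proof of Theorem~\ref{Th:cone}}\label{sec:cones}

We argue by induction on the dimension, the case of a point being trivial. Let $X=\Spec A$ be a normal holonomic cone of dimension $2n>0$, and assume the theorem in smaller dimensions.

The complement of the open leaf has codimension at least two. Hence the smooth locus is symplectic, with form $\Omega$, and $\vol=\Omega^n$ trivializes the canonical sheaf. By a theorem of Namikawa \cite{Nam}, a normal variety with symplectic smooth locus and rational Gorenstein singularities has symplectic singularities. So it suffices to show that $X$ is canonical.

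\subsection{Transverse slices}
Let $p$ be a point of a leaf $S$ of codimension $2m>0$. Weinstein's splitting theorem \cite{Wei} gives an isomorphism of analytic Poisson germs
\[
(X,p)\cong(S,p)\times(Y,0),
\]
where the bracket of $Y$ vanishes at $0$. See \cite{Kal06} for the formal version on singular varieties. The usual proof applies to complex spaces, as it only uses flows. Namely, if $\{f,g\}(p)\neq0$, the flow of $\xi_f$ yields a function $t$ with $\{f,t\}=1$, the commuting flows of $\xi_f$ and $\xi_t$ split off a factor $(\C^2,0)$, and one repeats.

Let $s_i$ be Darboux coordinates on $(S,p)$, and put $\eu_S=\frac12\sum_is_i\partial_{s_i}$. The functions on $Y$ are those which Poisson commute with all $s_i$. We denote by $\pi_Y$ and $\vol_Y$ the Poisson bivector and the symplectic volume form of $Y$.

\begin{lem}\label{lem:D}
Near $p$ we have $\eu=\eu_S+D+\xi_g$, where $g$ is a holomorphic function and $D$ is a holomorphic vector field on $Y$ such that
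\[
L_D\pi_Y=-\pi_Y,\qquad L_D\vol_Y=m\vol_Y .
\]
\end{lem}

\begin{proof}
Put $u_i=\eu s_i-\frac12s_i$. Applying \eqref{eq:euler} to the constants $\{s_i,s_k\}$ gives $\{u_i,s_k\}+\{s_i,u_k\}=0$. By the Poincar\'e lemma along $S$, there is a function $g$ with $\{g,s_i\}=u_i$. The field $\eu-\xi_g$ satisfies \eqref{eq:euler} and sends $s_i$ to $\frac12s_i$. It therefore preserves the functions on $Y$, and we let $D$ be its restriction to them. The first formula is \eqref{eq:euler} for $D$, and the second follows from it.
\end{proof}

Let $\rho\colon Z\to X$ be a projective birational morphism, with $Z$ normal. Suppose that every derivation of $A$ lifts to $Z$ and is tangent to the exceptional divisors. The same then holds for local holomorphic vector fields, which are holomorphic combinations of algebraic ones. The image of an exceptional prime divisor $F$ is stable under all $\xi_f$, so it is the closure of a leaf $S$.

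Take $p\in S$ and a splitting as above. Lifting the flows of the $\partial_{s_i}$, we identify $Z$, over a neighborhood of $p$, with a product $S\times Z_Y$, where $Z_Y\to Y$ is a proper modification. All exceptional divisors become products. In particular, each local component of $F$ is $S\times W$, where $W\subset Z_Y$ is a \emph{projective} divisor lying over $0$. The field $D$ lifts to $Z_Y$ and is tangent to the exceptional divisors.

The lifting property holds for the functorial log resolution of $X$, see \cite[\S4]{GKK}.

\begin{lem}\label{lem:lc}
If $X$ is log canonical, then it is canonical.
\end{lem}

\begin{proof}
Let $Z$ be the functorial log resolution. The discrepancies are integers. Suppose that an exceptional divisor $F$ has discrepancy $-1$, and let $W\subset Z_Y$ be as above. Then $\vol_Y$ is a logarithmic form on $Z_Y$ with nonzero residue along $W$. Since $D$ is a logarithmic vector field, $\theta=\iota_D\vol_Y$ is a logarithmic form, and $d\theta=m\vol_Y$. Thus
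\[
m\Res_W\vol_Y=\pm\, d\Res_W\theta .
\]
But a logarithmic form on a smooth projective variety with normal crossing boundary is closed \cite[3.2.14]{Del}. This is a contradiction.
\end{proof}

\subsection{The log canonical modification}
Suppose from now on that $X$ is not log canonical. We shall construct a Poisson filtration that contradicts Corollary~\ref{cor:fg}. The tool is the log canonical modification, which was used in a similar way in \cite{BH} to study endomorphisms.

By Odaka and Xu \cite{OX}, there is a projective birational morphism $\rho\colon Z\to X$ with the following properties: $Z$ is normal, the pair $(Z,\Delta)$ is log canonical, where $\Delta=\sum_i\Delta_i$ is the reduced exceptional divisor, and $K_Z+\Delta$ is $\rho$-ample. Here $\Delta\neq0$, since $X$ is not log canonical. Take for $K_Z$ the divisor of $\vol$, and write
\[
K_Z+\Delta=-\sum_ic_i\Delta_i .
\]
The $c_i$ are integers, and they are positive by the negativity lemma. Let $v_i$ be the order of vanishing along $\Delta_i$, and put
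\[
\fa_r=\{f\in A\mid v_i(f)\geq rc_i\text{ for all }i\},\qquad r\in\Z_{\geq0}.
\]
By ampleness, the algebra $\bigoplus_r\fa_r$ is finitely generated and $Z=\Proj\bigoplus_r\fa_r$.

Since $(Z,\Delta)$ is log canonical, $\fa_r\vol^r$ is the space of logarithmic $r$-canonical forms on any log resolution of $X$, with respect to its reduced exceptional divisor. Computing on the functorial resolution, we see that every derivation of $A$ preserves $\fa_r$. Hence the $\fa_r$ are graded ideals, and derivations lift to $Z$. For $r$ sufficiently divisible, $\fa_r\OO_Z$ defines a divisor with support $\Delta$, so the lifts are tangent to each $\Delta_i$. The preceding subsection therefore applies to $Z$.

Fix an index $i$ and write $v=v_i$, $c=c_i$ and $\rho(\Delta_i)=\overline S$. Choose a general point $p\in S$, a local component $S\times W$ of $\Delta_i$, and a general point $q\in W$. Let $y_1,\dots,y_{2m}$ be coordinates on $Z_Y$ at $q$ with $W=\{y_1=0\}$. For $f\in A$ with $v(f)\geq k$, define
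\[
\sigma_k(f)=(f/y_1^k)|_{S\times\{q\}}\in\OO^{\rm an}_{S,p}.
\]
Clearly $\sigma_0(f)=f|_S$ and $\sigma_{k+l}(ff')=\sigma_k(f)\sigma_l(f')$.

\begin{lem}\label{lem:symbol}
Let $f,f'\in A$ with $v(f)\geq k$ and $v(f')\geq l$.
\begin{enumerate}
\item We have $v(\{f,f'\})\geq k+l$ and $\sigma_{k+l}(\{f,f'\})=\{\sigma_k(f),\sigma_l(f')\}$.
\item If $f\in A_h$, then $\eu\,\sigma_k(f)=(h+km/c)\,\sigma_k(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $D$ vanishes along $W$. By adjunction \cite[Chapter~4]{Kol}, the normalization of $\Delta_i$, together with its different, is a log canonical pair whose log canonical class is ample over $\overline S$. As $p$ is general, the normalization of $W$ with the restricted different is a projective log canonical pair with ample log canonical class.

The flow of $D$ preserves the singular loci of $Z$ and $\Delta$, so it preserves each component of the different. It thus acts by automorphisms of a variety of log general type, namely the complement of the different in the smooth locus of the normalization of $W$. Such a variety has a finite automorphism group \cite[Theorem~11.12]{Iit}. Hence $D$ vanishes along $W$.

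It follows that $Dy_b\in(y_1)$ for all $b$. Put $\alpha=(Dy_1/y_1)|_W$. The form $\vol_Y$ is a unit times $y_1^{-c-1}dy_1\wedge\dots\wedge dy_{2m}$. Restricting the function $L_D\vol_Y/\vol_Y$ to $W$, we get $m=(-c-1)\alpha+\alpha$. So $\alpha=-m/c$ is constant, and
\begin{equation}\label{eq:D}
D=-\frac mc\,y_1\partial_{y_1}+y_1D',
\end{equation}
where $D'$ is a holomorphic vector field tangent to $W$.

Write $\pi_Y=y_1^\kappa\pi'$, where $\kappa\in\Z$ and $\pi'$ is a holomorphic bivector in the frame $y_1\partial_{y_1},\partial_{y_2},\dots,\partial_{y_{2m}}$ which is not divisible by $y_1$. By \eqref{eq:D}, the bivector $L_D\pi'$ is divisible by $y_1$ in this frame. The equation $L_D\pi_Y=-\pi_Y$ then gives
\[
\kappa=c/m>0 .
\]
So the part of $\{f,f'\}$ coming from $Y$ vanishes to order greater than $k+l$. The part coming from $S$ only involves the derivatives $\partial_{s_b}$. This proves (1). The same argument applies to holomorphic functions near $p$.

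By Lemma~\ref{lem:D}, formula \eqref{eq:D} and (1), we have
\[
\sigma_k(\eu f)=\Bigl(\eu_S-\frac{km}{c}+\xi_{g|_S}\Bigr)\sigma_k(f).
\]
The case $k=0$ shows that $\eu_S+\xi_{g|_S}$ is the restriction of $\eu$ to $S$. This proves (2).
\end{proof}

Since $i$ was arbitrary, part (1) gives
\begin{equation}\label{eq:aPoisson}
\{\fa_r,\fa_s\}\subset\fa_{r+s}.
\end{equation}

\subsection{Passage to a smaller cone}
We keep the above notation and put $B=\C[\overline S]\subset\OO^{\rm an}_{S,p}$. Let $\widetilde S$ be the normalization of $\overline S$.

\begin{lem}\label{lem:integral}
If $f\in A$ is homogeneous and $v(f)\geq k$, then $\sigma_k(f)$ is integral over $B$.
\end{lem}

\begin{proof}
Consider the finitely generated $B$-module
\[
N=\{f\in A\mid v(f)\geq k\}\big/\{f\in A\mid v(f)>k\}.
\]
By Lemma~\ref{lem:symbol}(1), the operators $\{b,\cdot\}$ with $b\in B$ are well defined on $N$. As $S$ is symplectic, they define a flat connection on $N|_S$, which is therefore a vector bundle. The map $\sigma_k\colon N\to\OO^{\rm an}_{S,p}$ is $B$-linear and commutes with these operators. In other words, it is the germ of a horizontal section of the dual bundle. Hence $\sigma_k(f)$ can be continued analytically along every path in $S$.

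By the induction hypothesis, $\widetilde S$ has symplectic singularities, so it is canonical. Braun's theorem \cite{Bra} says that the regional fundamental group of a klt singularity is finite. At the vertex of a cone, this group is the fundamental group of the smooth locus. Since $\widetilde S\setminus S$ has codimension at least two, $\pi_1(S)$ is finite.

Thus $\sigma_k(f)$ has finitely many branches. By Lemma~\ref{lem:symbol}(2), they are eigenfunctions of $\eu$ with a common eigenvalue. Their elementary symmetric functions are holomorphic on $S$, and they extend to $\widetilde S$ by normality. Being homogeneous, they are regular functions on $\widetilde S$. So $\sigma_k(f)$ is integral over $\C[\widetilde S]$, and hence over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:cone}]
Inside the domain $\OO^{\rm an}_{S,p}$, put
\[
M_r=\sigma_{rc}(\fa_r),\qquad J^r=\sum_{s\geq r}M_s,\qquad B'=J^0 .
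\]
Then $M_0=B$. By \eqref{eq:aPoisson} and Lemma~\ref{lem:symbol}(1), $B'$ is a Poisson algebra and $J^\bullet$ is a Poisson filtration of it. Both $B'$ and $\gr B'$ are quotients of $\bigoplus_r\fa_r$, so they are finitely generated.

By Lemma~\ref{lem:symbol}(2), the algebra $B'$ is graded by the eigenvalues of $\eu$, and $J^r$ is concentrated in degrees at least $rm$. In particular $B'_0=\C$ and $\bigcap_rJ^r=0$. By Lemma~\ref{lem:integral}, $B'$ is finite over $B$. Therefore $\Spec B'$ is a holonomic cone of dimension $\dim S<2n$.

The induction hypothesis applies to the closures of all leaves of $\Spec B'$. Corollary~\ref{cor:fg} then gives $J^r=0$ for $r\gg0$.

On the other hand, for $r$ sufficiently divisible, $\fa_r$ generates the invertible sheaf $\OO_Z(-r\sum_ic_i\Delta_i)$. So there is $f\in\fa_r$ such that $f/y_1^{rc}$ does not vanish at $(p,q)$, and $M_r\neq0$. This contradiction shows that $X$ is log canonical. By Lemma~\ref{lem:lc} it is canonical, which completes the induction.
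\end{proof}

\end{document}
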